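\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\cost}{{\rm cost}}

\title{A Short Proof of the Logarithmic Integrality Gap Bound for
  Directed Steiner Tree in Quasi-bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Friggstad, K\"onemann and Shadravan proved that the cut relaxation
  of directed Steiner tree has integrality gap at most $2H_k$ in
  quasi-bipartite graphs with $k$ terminals. We give a short,
  self-contained proof of their theorem, with the same constant and a
  polynomial-time algorithm. The algorithm is greedy, and its analysis
  rests on one inequality about truncated distances. A small
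  refinement improves the bound to $(1+o(1))\ln k$, which matches the
  set cover lower bound in the leading constant.
\end{abstract}

\section{Introduction}

The input to the {\em directed Steiner tree} (DST) problem consists of
a directed graph $G=(V,E)$ with edge costs $c_e\geq 0$, a root $r$,
and a set $X\subseteq V-r$ of $k\geq 1$ {\em terminals}, each
reachable from $r$. All other nodes are {\em Steiner nodes}. We seek a
set $F\subseteq E$ of minimum $\cost(F)=\sum_{e\in F}c_e$ in which $r$
reaches every terminal. Charikar et al.~\cite{charikar} gave a
polynomial-time $O(k^\epsilon)$-approximation for every fixed
$\epsilon>0$. Recent work (see \cite{belgi} and its references) rules
out a polylogarithmic ratio in polynomial time, assuming that
satisfiability requires nearly exponential time.

Writing $\delta^{\rm in}(S)$ for the edges that enter $S$, the cut
relaxation of DST is
\begin{alignat}{3}
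\min & \quad & \sum_{e\in E} c_e x_e & \tag{\bf DST-Primal}\label{lp:primal}\\
\text{s.t.} && x(\delta^{\rm in}(S)) &\geq 1 &&\quad \forall~S\subseteq V-r,\ S\cap X\neq\emptyset \notag\\
&& x_e &\geq 0 &&\quad \forall~e\in E. \notag
\end{alignat}
Its value is denoted by $OPT_{LP}$, and the {\em integrality gap} is
the ratio of the cost of an optimum Steiner tree to $OPT_{LP}$. In
general graphs the gap can be $\Omega(\sqrt k)$~\cite{zosin}.

An instance is {\em quasi-bipartite} if every edge has an endpoint in
$X\cup\{r\}$. This class, first studied for undirected graphs by
Rajagopalan and Vazirani~\cite{rv}, contains set cover. Its gap can
therefore be $(1-o(1))\ln k$ (see~\cite{fks}), and a
$(1-\epsilon)\ln k$-approximation is NP-hard~\cite{dinur}. Hibi and
Fujito~\cite{hibi} gave a greedy $O(\log k)$-approximation. Friggstad,
K\"onemann and Shadravan~\cite{fks} then used the primal-dual method to
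bound the gap by $2H_k$, where $H_k=\sum_{j=1}^k 1/j$.

Later work obtains logarithmic bounds as special cases of more general
results. Chan et al.~\cite{chan} treat higher connectivity by
decomposing the violated cuts into halo families and rounding the LP
randomly. Nutov~\cite{nutov} simplifies and extends their approximation
guarantee with a greedy algorithm that he analyzes through covers of
ring families. For DST his theorem gives the ratio $4(1+\ln k)$,
stated against the integer optimum. Friggstad and Sun~\cite{sun} prove
an $O(\log k)$ gap for a wider class of graphs, and Friggstad and
Mousavi~\cite{mousavi} prove a constant gap for quasi-bipartite graphs
that exclude a fixed minor.

\subsection{Our contributions}

We give a new proof of the main theorem of \cite{fks}.

\begin{theorem}\label{thm:gap}
  In a quasi-bipartite instance with $k$ terminals, a Steiner tree of
  cost at most $2H_k\cdot OPT_{LP}$ can be found in polynomial
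  time. In particular, the integrality gap of \eqref{lp:primal} is at
  most $2H_k$.
\end{theorem}

The proof in \cite{fks} grows moats around selected terminals while
keeping the dual solution feasible. Most of the work goes into
controlling how these moats overlap, which takes virtual bodies, mates,
five invariants and a merging procedure. We avoid all of this by making
the greedy choice first and using its cost per terminal as the radius
of every moat. The moats are then given by a formula. They may violate
a dual constraint, but only by a factor of $2$: at any edge, one moat
is bounded by the triangle inequality, and all the others together are
bounded by the greedy choice.

Sections~\ref{sec:bound} and~\ref{sec:lemma} contain the whole proof,
which relies on no outside result. Section~\ref{sec:constant} is not
needed for Theorem~\ref{thm:gap}. It shows that the same argument also
determines the leading constant of the gap, which to our knowledge is
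new.

\begin{theorem}\label{thm:sharp}
  The algorithm of Theorem~\ref{thm:gap} returns a solution of cost at
  most $(H_k+\ln H_k+3)\cdot OPT_{LP}$.
\end{theorem}

\section{The integrality gap bound}\label{sec:bound}

\subsection{Preliminaries and definitions}

Let $d(u,v)\in[0,\infty]$ be the distance from $u$ to $v$ in $G$ under
the costs $c$, and let $z^+=\max\{z,0\}$. Every node is considered
reachable from itself.

\begin{definition}
  A {\em partial solution} consists of edges $F\subseteq E$ and {\em
  heads} $A\subseteq X$ such that each terminal $w$ is reachable in
  $F$ from some node of $A\cup\{r\}$. We fix one such node and call it
  $h(w)$. We also set $h(r)=r$.
\end{definition}

\begin{definition}
  A {\em spider} for a partial solution is a triple $(w,v,J)$ with
  $w\in X\cup\{r\}$, $v\in V$ and
  $\emptyset\neq J\subseteq A-h(w)$. We allow $v=w$. Its {\em ratio} is
  \[ \frac{1}{|J|}\Big(d(w,v)+\sum_{a\in J}d(v,a)\Big). \]
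\end{definition}

\subsection{High-level approach}

Algorithm~\ref{alg:greedy} buys spiders until no heads remain. Its
analysis reduces to the following lemma, proved in
Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:spider}
  Every partial solution with $A\neq\emptyset$ has a spider of ratio
  at most $2\cdot OPT_{LP}/|A|$.
\end{lemma}

\begin{algorithm}[ht]
\caption{\bf Greedy Procedure}\label{alg:greedy}
\begin{algorithmic}[1]
\State $F\leftarrow\emptyset$, $A\leftarrow X$
\While{$A\neq\emptyset$}
  \State Find a spider $(w,v,J)$ of minimum ratio for $(F,A)$
  \State Add to $F$ a shortest $w,v$-path and a shortest $v,a$-path for each $a\in J$
  \State $A\leftarrow A-J$
\EndWhile
\State \Return $F$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
  After an iteration, every node of $J$ is reachable in $F$ from
  $h(w)$, and $h(w)\notin J$. So $(F,A)$ remains a partial solution,
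  and when $A=\emptyset$ the root reaches every terminal. There are at
  most $k$ iterations. Each takes polynomial time, because for fixed
  $w$, $v$ and $|J|$ it is best to take the heads in $A-h(w)$ that are
  nearest from $v$.

  List the terminals as $a_k,\ldots,a_1$ in the order in which they
  leave $A$, and let $\lambda_j$ be the ratio of the spider that
  removes $a_j$. When this spider is chosen we have $|A|\geq j$, so
  $\lambda_j\leq 2\cdot OPT_{LP}/j$ by Lemma~\ref{lem:spider}. An
  iteration costs at most $|J|$ times its ratio. Hence
  \[ \cost(F)\leq\sum_{j=1}^k\lambda_j\leq 2H_k\cdot OPT_{LP}. \qedhere \]
\end{proof}

Several ingredients come from earlier work. Minimum-ratio spiders, and
the way to compute them, are due to Klein and Ravi~\cite{klein}. The
algorithms of \cite{hibi,nutov} are greedy in the same spirit. Guha et
al.~\cite{guha} and Bateni et al.~\cite{bateni} compare spiders with an
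LP for undirected node-weighted problems, the latter by means of balls
of equal radius. Heads, and balls around them, are taken from
\cite{fks}. Losing a factor of $2$ because an edge can play two roles
appears in Nutov's decomposition of an optimum solution~\cite{nutov}
and in the buckets of \cite{mousavi}. Inequality \eqref{eq:greedy}
below has the form of the facility location dual constraint, familiar
from dual fitting~\cite{jain}. What we add is the direct derivation of
Lemma~\ref{lem:spider} from that inequality.

\section{A dual-fitting proof of Lemma~\ref{lem:spider}}\label{sec:lemma}

Let $\lambda$ be the minimum ratio of a spider. It is finite, since
$(r,r,\{a\})$ is a spider for any $a\in A$. For $a\in A$ and $v\in V$
define
\[ p_a(v)=(\lambda-d(v,a))^+ . \]

\paragraph{The greedy choice.}
For all $w\in X\cup\{r\}$ and $v\in V$,
\begin{equation}\label{eq:greedy}
  \sum_{a\in A-h(w)}p_a(v)\leq d(w,v).
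\end{equation}
Indeed, let $J$ index the positive terms of the sum. If
$J\neq\emptyset$, then $(w,v,J)$ is a spider, so
$\lambda|J|\leq d(w,v)+\sum_{a\in J}d(v,a)$, and this rearranges to
\eqref{eq:greedy}.

\paragraph{The load on an edge.}
For every edge $uv\in E$,
\begin{equation}\label{eq:load}
  \sum_{a\in A}\big(p_a(v)-p_a(u)\big)^+\leq 2c_{uv}.
\end{equation}
To see this, use quasi-bipartiteness to pick an endpoint $w\in\{u,v\}$
that lies in $X\cup\{r\}$. For either endpoint, $d(w,v)\leq c_{uv}$. So
by \eqref{eq:greedy} the terms with $a\neq h(w)$ add up to at most
$c_{uv}$. At most one term remains, and it is at most $c_{uv}$ because
$d(u,a)\leq c_{uv}+d(v,a)$.

\paragraph{The cut constraints.}
Let $x$ be an optimum solution of \eqref{lp:primal}, and fix $a\in A$.
We have $p_a(a)=\lambda$, and \eqref{eq:greedy} with $w=v=r$ gives
$p_a(r)=0$. For $0\leq t<\lambda$, the set
$S_{a,t}=\{v: p_a(v)>t\}$ therefore contains $a$ but not $r$, so
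$x(\delta^{\rm in}(S_{a,t}))\geq 1$. An edge $uv$ enters $S_{a,t}$
exactly when $p_a(u)\leq t<p_a(v)$. Thus
\[
  \lambda\leq\int_0^\lambda x(\delta^{\rm in}(S_{a,t}))\,dt
  =\sum_{uv\in E}x_{uv}\big(p_a(v)-p_a(u)\big)^+ .
\]
Summing over $a\in A$ and applying \eqref{eq:load} gives
$\lambda|A|\leq 2\cdot OPT_{LP}$. This proves Lemma~\ref{lem:spider},
and with it Theorem~\ref{thm:gap}. \qed

\section{The leading constant}\label{sec:constant}

If we discard the outermost cuts around each head, then an edge is
significantly overloaded only while its cost is comparable to
$\lambda$. To make this precise, keep the notation of
Section~\ref{sec:lemma}, write $L=OPT_{LP}$, and let
$g(z)=\sum_{e\in E}x_e\min\{c_e,z\}$. The function $g$ is
nondecreasing.

\begin{lemma}\label{lem:shift}
  If $0\leq s\leq\lambda$, then $(\lambda-s)|A|\leq L+g(\lambda)-g(s)$.
\end{lemma}

\begin{proof}
  Integrate the constraints $x(\delta^{\rm in}(S_{a,t}))\geq 1$ over
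  $s\leq t<\lambda$ only, and sum over $a\in A$. The coefficient of
  $x_{uv}$ is now
  \[ \sum_{a\in A}\big(p_a(v)-\max\{p_a(u),s\}\big)^+ . \]
  Choose $w$ as in the proof of \eqref{eq:load}. The term with
  $a=h(w)$, if there is one, is at most $\min\{c_{uv},\lambda\}$. By
  \eqref{eq:greedy}, the others add up to at most
  \[
    \sum_{a\in A-h(w)}(p_a(v)-s)^+
    \leq\Big(\sum_{a\in A-h(w)}p_a(v)-s\Big)^+
    \leq(c_{uv}-s)^+=c_{uv}-\min\{c_{uv},s\}.
  \]
  Multiplying these bounds by $x_{uv}$ and summing over $E$ gives
  $g(\lambda)+L-g(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  If $L=0$, Theorem~\ref{thm:gap} already gives cost $0$, so assume
  $L>0$. Let $\epsilon=1/H_k\leq 1$, and let $\lambda_j\leq 2L/j$ be as
  in the proof of Theorem~\ref{thm:gap}. Then
  \begin{equation}\label{eq:price}
    \lambda_j\leq\frac{(1+\epsilon)L}{j}+\frac{g(2L/j)-g(\epsilon L/j)}{j}.
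  \end{equation}
  This is immediate if $\lambda_j<\epsilon L/j$. Otherwise it follows
  from Lemma~\ref{lem:shift} with $s=\epsilon L/j$, applied in the
  iteration that removes $a_j$, where $|A|\geq j$.

  For $t>0$, let $\phi(t)$ be the sum of $1/j$ over all
  $j\in\{1,\ldots,k\}$ with $\epsilon L/j\leq t\leq 2L/j$. These $j$ lie
  in the interval $[\epsilon L/t,\,2L/t]$. Bounding the first term by
  $1$ and the others by an integral gives
  $\phi(t)\leq 1+\ln(2/\epsilon)$. Therefore
  \[
    \sum_{j=1}^k\frac{g(2L/j)-g(\epsilon L/j)}{j}
    =\sum_{e\in E}x_e\int_0^{c_e}\phi(t)\,dt
    \leq\big(1+\ln(2/\epsilon)\big)L .
  \]
  Summing \eqref{eq:price} over $j$, we obtain
  \[
    \cost(F)\leq\big((1+\epsilon)H_k+1+\ln(2/\epsilon)\big)L
    =(H_k+\ln H_k+2+\ln 2)L\leq(H_k+\ln H_k+3)L. \qedhere
  \]
\end{proof}

\section{Conclusion}

The $2H_k$ bound follows from the greedy choice, the triangle
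inequality and the cut constraints on balls. Quasi-bipartiteness enters
only through \eqref{eq:load}. That inequality holds for any edge of
cost zero, so Theorem~\ref{thm:gap} remains true if, as in
\cite{nutov}, only the edges of positive cost must have an endpoint in
$X\cup\{r\}$.

Together with the set cover lower bound, Theorem~\ref{thm:sharp} shows
that the worst gap of \eqref{lp:primal} in quasi-bipartite graphs is
$(1\pm o(1))\ln k$. We do not know whether it is always at most $H_k$,
as it is for set cover.

\end{document}
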